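\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\btr}{\mathrm{BTR}}
\newcommand{\comp}[1]{\mathrm{Comp}^{\mathrm{#1}}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Bin}{\mathrm{Bin}}

\title{The Competition Complexity of Double Auctions\\ with One-Sided Recruitment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a double auction with $n$ i.i.d.\ buyers and $m$ i.i.d.\ sellers, in which the buyers' distribution stochastically dominates the sellers'. How many buyers must be recruited before a truthful, budget-balanced mechanism matches the first-best gains from trade of the original market? Babaioff, Goldner, and Gonczarowski~\cite{BGG20} placed the answer between $\log_2 n$ and $4\sqrt n$ for one seller, and below $m(n+4\sqrt n)$ in general. We show that it is $\Theta(1+\min\{\sqrt n,n/m\})$ for all $n$ and $m$. Buyer Trade Reduction attains the upper bound. The lower bound holds for every dominant-strategy, individually rational mechanism that runs no deficit at any profile, even if it is randomized, non-anonymous, and designed for the prior.

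The proof adapts the truncation idea that Derakhshan, Ryu, Weinberg, and Xue~\cite{DRWX24} developed for multi-item revenue maximization. We also find the leading constant for Buyer Trade Reduction whenever $n/m\to\infty$. For $m=o(\sqrt n)$ it needs $(0.8047\ldots+o(1))\sqrt n$ recruits, and no prior-independent mechanism improves this constant. In contrast, the optimal Bayesian mechanism never needs more than $m+2$ recruits.
\end{abstract}

\section{Introduction}

When both sides of a market hold private information, efficiency conflicts with incentives. Myerson and Satterthwaite~\cite{MS83} showed that, already for one buyer and one seller, a truthful and individually rational mechanism cannot in general realize all gains from trade without a subsidy. A large literature therefore asks what fraction of the first-best gains can be guaranteed~\cite{McA92,McA08,DMSW22,BLWZ26}.

A market operator has another option, which is to attract more participants. Bulow and Klemperer~\cite{BK96} showed that, for a single item and i.i.d.\ regular bidders, one more bidder is worth at least as much as the optimal reserve price. The number of recruits that a simple mechanism needs in order to match a benchmark with no loss is now called its \emph{competition complexity}~\cite{EFFTW17}.

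Babaioff, Goldner, and Gonczarowski~\cite{BGG20} brought this question to double auctions with $n$ buyers drawn from $F_B$ and $m$ sellers drawn from $F_S$: \emph{how many additional buyers does a truthful, budget-balanced mechanism need to match the first best of the original market?} They proved that one suffices if $F_B=F_S$, using a variant of McAfee's mechanism called Buyer Trade Reduction (BTR). They also proved that no finite number suffices for BTR if the two distributions are unrelated. Their main setting lies in between, and assumes that $F_B$ first-order stochastically dominates $F_S$.

In that setting their bounds are far apart. With one seller, $4\sqrt n$ recruits suffice, and $\lfloor\log_2 n\rfloor$ do not suffice for any deterministic, anonymous, prior-independent mechanism. With $m$ sellers, their upper bound is $m(n+4\sqrt n)$. Cai, Liaw, Mehta, and Zhao~\cite{CLMZ24} later showed that $O(1)$ recruits suffice if both buyers and sellers may be added. To our knowledge, neither bound for one-sided recruitment has been improved. We determine the answer up to a constant factor for every market size.

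\medskip
\noindent\textbf{Main Result:} Under stochastic dominance, the number of additional buyers needed is $\Theta(1+\min\{\sqrt n,n/m\})$. More precisely, BTR matches the original first best with
\[
\min\left\{2+\left\lceil\sqrt{2n}\right\rceil,\ 1+\left\lceil\frac{n}{m-1}\right\rceil\right\}
\]
additional buyers (Theorem~\ref{thm:upper}). Every dominant-strategy, individually rational, budget-balanced mechanism needs at least $\frac1{324}\min\{\sqrt n,n/m\}$, even if it is randomized and knows $F_B$ and $F_S$ (Theorem~\ref{thm:lower}).
\medskip

For one seller this raises the lower bound exponentially. For many sellers, the required number of recruits falls with $m$, whereas the earlier upper bound grew linearly. At $n=m\ge2$, for example, that bound drops from more than $n^2$ to $3$.

\subsection{Main Result: Technical Highlights}

Our starting point is the work of Derakhshan, Ryu, Weinberg, and Xue~\cite{DRWX24}, who closed a gap of the same shape, logarithmic versus square root, for revenue maximization with additive bidders. They truncate the equal revenue distribution so that its top atom has probability about $1/\sqrt n$ (for a fixed number of items). Selling separately is then exponentially close to optimal, so recruits are worth exponentially little, and a small advantage on one rare event outweighs many recruits. They also show that a comparison in quantile space holds for all distributions once it holds for all truncations. We use both ideas, although our objective and incentive constraints differ from theirs.

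\begin{itemize}
\item \emph{A top atom makes recruits nearly worthless.} Suppose there is one seller, and each buyer has the maximum value with probability $u$. Then $c\ll1/u$ recruits add about $cu(1-u)^n$ to the first best. Stochastic dominance allows the seller to be expensive with probability $u$. So an expensive seller faces exactly one top buyer with probability about $nu^2(1-u)^n$. If that trade fails, then $u\approx1/\sqrt n$ forces $c=\Omega(\sqrt n)$.

\item \emph{Every mechanism pays for this event.} We give buyers an intermediate value with probability about $1/n$. A mechanism that serves both the intermediate buyer and the expensive seller owes more in information rents than the trade is worth. The probabilities are chosen so that refusing either one is equally costly. This argument needs no characterization of truthful mechanisms, which is why it covers randomized and prior-dependent ones.

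\item \emph{One threshold suffices for the upper bound.} We reduce the analysis of BTR to an inequality with two scalar parameters. When $m$ is large, we prove it by showing that the relevant profiles have many trading buyers, each of whom contributes at least as much as the reduced trade. When $m$ is small, we use the geometric decay of the value of successive recruits.
\end{itemize}

\subsection{Results of Independent Interest}

\noindent\textbf{Independent Result I:} The number of recruits that BTR needs is characterized \emph{exactly} by a two-parameter family of nearly two-valued markets (Proposition~\ref{prop:reduction}). This gives its leading constant whenever $n/m\to\infty$ (Theorem~\ref{thm:sharp}). For $m=o(\sqrt n)$ the answer is $(\kappa+o(1))\sqrt n$, where
\[
\kappa:=\max_{z>0}\frac{\ln(1+z^2)}{z}=0.8047\ldots,
\]
and no prior-independent mechanism achieves a smaller constant (Theorem~\ref{thm:sharpPI}). For one buyer and one seller, where~\cite{BGG20} left the range $\{2,3,4\}$, BTR needs exactly $2$ recruits (Corollary~\ref{cor:bilateral}).

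\medskip
\noindent\textbf{Independent Result II:} With $m+2$ additional buyers, the optimal \emph{Bayesian} mechanism (the second best) matches the original first best (Theorem~\ref{thm:bayes}). Thus, with one seller and a known prior, $3$ recruits suffice under Bayesian constraints, while $\Omega(\sqrt n)$ are needed when the constraints must hold at every profile.

\subsection{Related Work}

The closest works are~\cite{BGG20,CLMZ24}. The model and BTR are due to~\cite{BGG20}, building on~\cite{McA92}. From these two papers we also take the device of sorting the agents first and assigning their roles at random afterwards. Our Lemma~\ref{lem:small} is essentially a threshold version of the i.i.d.\ theorem of~\cite{BGG20}.

Our upper bound also strengthens the stochastic dominance theorem of~\cite{CLMZ24}, which adds a constant number of agents to each side. Theorem~\ref{thm:upper} and Corollary~\ref{cor:bilateral} show that for $n\le m$, three buyers and no sellers suffice. Their proofs do not use the sign of the values, so negating values and exchanging roles~\cite[Proposition~A.1]{BGG20} gives the same statement for recruiting sellers when $m\le n$.

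For multi-item revenue, competition complexity was studied in~\cite{RTY12,EFFTW17,BW19,DRWX24}. Babaioff, Feng, and Luo~\cite{BFL26} use worst-case truncated distributions for revenue in multi-unit auctions. These works have no strategic sellers. Two of our ingredients are classical: writing gains from trade as an integral over thresholds (see, e.g.,~\cite{McA08}), and comparing information rents with the available surplus~\cite{Vic61,MS83}.

\section{Preliminaries}\label{sec:prelim}

There are $m\ge1$ sellers, each holding one of $m$ identical items, and $n\ge1$ unit-demand buyers. We recruit $c$ more buyers and write $N:=n+c$. Buyers' values are drawn from $F_B$ and sellers' costs from $F_S$, all independently. Both distributions are supported on $[0,\infty)$ and have finite means. The pair $(F_B,F_S)$ is \emph{dominated} if $F_B(t)\le F_S(t)$ for all $t$.

An outcome consists of a set of buyers, an equally large set of sellers, and payments. Its \emph{gains from trade} are the total value of those buyers minus the total cost of those sellers. Sort the values as $b_{(1)}\ge b_{(2)}\ge\cdots$ and the costs as $s_{(1)}\le s_{(2)}\le\cdots$. Let $r$ be the largest index with $b_{(r)}\ge s_{(r)}$, or $0$ if there is none. The \emph{first best} is $\sum_{i\le r}(b_{(i)}-s_{(i)})$, and $\opt_k$ denotes its expectation with $k$ buyers and $m$ sellers. For a mechanism $M$ with $k$ buyers, $M_k$ denotes its expected gains from trade. The sellers are fixed throughout, so comparing gains from trade is the same as comparing welfare.

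\begin{definition}
A possibly randomized mechanism is \emph{feasible} if the following hold at every profile, in expectation over its own coins: no agent gains by misreporting, truthful agents have nonnegative utility, and buyers pay at least as much in total as sellers receive. Utilities are quasilinear.
\end{definition}

\begin{definition}[Buyer Trade Reduction~\cite{BGG20}]
Set $b_{(N+1)}:=-\infty$. If $r=0$, no one trades. If $b_{(r+1)}\ge s_{(r)}$, the first $r$ pairs trade at price $b_{(r+1)}$. Otherwise the $r$-th trade is \emph{reduced}: the first $r-1$ buyers each buy at $b_{(r)}$, and the first $r-1$ sellers each sell at $s_{(r)}$.
\end{definition}

BTR is feasible~\cite{BGG20}, and it does not depend on the distributions.

\begin{definition}[Competition Complexity]
Each quantity below is the least integer $c\ge0$ with the stated property.
\begin{itemize}
\item $\comp{BTR}(n,m)$: every dominated pair satisfies $\btr_{n+c}\ge\opt_n$.
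\item $\comp{PI}(n,m)$ (prior-independent): a single feasible $M$ satisfies $M_{n+c}\ge\opt_n$ for every dominated pair.
\item $\comp{PD}(n,m)$ (prior-dependent): for every dominated pair, some feasible $M$ satisfies $M_{n+c}\ge\opt_n$.
\end{itemize}
\end{definition}

By definition, $\comp{PD}\le\comp{PI}\le\comp{BTR}$. We will bound the first from below and the last from above. Both bounds use the following facts.

\begin{fact}\label{fact:bin}
Let $0<u<1$ and $X_k\sim\Bin(k,u)$.
\begin{enumerate}
\item[(a)] $x\Pr[X_k=x]=ku\Pr[X_{k-1}=x-1]$.
\item[(b)] $(1-u)\Pr[X_{k-1}<m]=\EE[(1-X_k/k)\one(X_k<m)]$.
\item[(c)] If $k\ge n$ and $\rho:=m/(nu)<1$, then $\Pr[X_k=m-1-j]\le\rho^j\Pr[X_k=m-1]$ for all $j\ge0$.
\end{enumerate}
\end{fact}
\begin{proof}
Parts (a) and (b) follow from $x\binom kx=k\binom{k-1}{x-1}$ and $(k-x)\binom kx=k\binom{k-1}{x}$. For (c), if $1\le x\le m<ku$, then
\[
\frac{\Pr[X_k=x-1]}{\Pr[X_k=x]}=\frac{x(1-u)}{(k-x+1)u}\le\frac{x}{ku}\le\rho.\qedhere
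\]
\end{proof}

\section{Main Result, Lower Bound: $\comp{PD}(n,m)=\Omega(\min\{\sqrt n,n/m\})$}\label{sec:lower}

Fix constants $0<\beta<\sigma<1$. We think of $\beta$ as the value of an intermediate buyer and of $\sigma$ as the cost of an expensive seller.

\subsection{Step One: The Budget Limits the Information Rents}

\begin{lemma}\label{lem:rent}
Fix a feasible mechanism and a profile. Let $I$ be a set of buyers with value $1$, and $S$ a set of sellers with cost $0$. Let $\pi_i$ be the probability that $i\in I$ buys when her value alone is lowered to $\beta$. Let $\pi'_j$ be the probability that $j\in S$ sells when her cost alone is raised to $\sigma$. Then $(1-\beta)\sum_{i\in I}\pi_i+\sigma\sum_{j\in S}\pi'_j$ is at most the first best at the original profile.
\end{lemma}
\begin{proof}
By individual rationality, buyer $i$ pays at most $\beta\pi_i$ when she reports $\beta$. By truthfulness, her utility at the original profile is therefore at least $(1-\beta)\pi_i$. Similarly, seller $j$ receives at least $\sigma\pi'_j$ when she reports $\sigma$, so her utility at the original profile is at least $\sigma\pi'_j$. All other utilities are nonnegative. By budget balance, the utilities sum to at most the gains from trade.
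\end{proof}

As a first application, we record the familiar fact that some recruitment is necessary.

\begin{corollary}\label{cor:one}
$\comp{PD}(n,m)\ge1$ for all $n$ and $m$.
\end{corollary}
\begin{proof}
Let $F_B=F_S$ be uniform on $\{0,\frac13,\frac23,1\}$. A mechanism with $M_n\ge\opt_n$ must be efficient at every profile in the support. Let $k=\min\{n,m\}$. Give $k$ buyers value $1$ and the rest value $0$, and give $k$ sellers cost $0$ and the rest cost $1$. With $\beta=\frac13$ and $\sigma=\frac23$, efficiency forces $\pi_i=\pi'_j=1$ for these $2k$ agents. Lemma~\ref{lem:rent} then gives $4k/3\le k$, a contradiction.
\end{proof}

Now suppose $N\ge m$. Call a profile \emph{critical} if exactly $m$ buyers have value $1$, all other buyers have value $0$, and all sellers have cost $0$. Let $f_B$ be the average of $1-\pi_i$ over all critical profiles and their $m$ buyers of value $1$. Let $f_S$ be the average of $1-\pi'_j$ over all critical profiles and all sellers. These two failure rates depend only on the mechanism and on $\beta$ and $\sigma$. The first best at a critical profile is $m$, so averaging Lemma~\ref{lem:rent} gives
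\begin{equation}\label{eq:budget}
(1-\beta)(1-f_B)+\sigma(1-f_S)\le1.
\end{equation}

\subsection{Step Two: A Market with a Top Atom}

\begin{definition}
For $0<u<1$, $0\le\eta\le1-u$, and $0\le w\le u$, the pair $D(u,\eta,w)$ is defined as follows.
\begin{itemize}
\item A buyer has value $1$ with probability $u$, value $\beta$ with probability $\eta$, and value $0$ otherwise.
\item A seller has cost $\sigma$ with probability $w$, and cost $0$ otherwise.
\end{itemize}
\end{definition}

This pair is dominated because $w\le u$. Let $X_k\sim\Bin(k,u)$ count the buyers of value $1$ among the first $k$. The probability that the profile is critical is
\[
P:=\Pr[X_N=m]\left(1-\frac{\eta}{1-u}\right)^{N-m}(1-w)^m.
\]

\begin{lemma}\label{lem:lossgain}
If $M_N\ge\opt_n$ on $D(u,\eta,w)$, then
\[
mP\left(\frac{\eta}{u}\,\beta f_B+w(1-\sigma)f_S\right)\le(u+\eta)\sum_{k=n}^{N-1}\Pr[X_k<m].
\]
\end{lemma}
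\begin{proof}
We show that the left side is at most $\opt_N-M_N$, and that the right side is at least $\opt_N-\opt_n$.

Start from a critical profile and lower buyer $i$ from $1$ to $\beta$. This multiplies the probability of the profile by $\eta/u$. The first best becomes $m-1+\beta$, and $M$ obtains at most $m-1+\beta\pi_i$. Alternatively, raise seller $j$ from $0$ to $\sigma$. This multiplies the probability by $w/(1-w)\ge w$. The first best becomes $m-\sigma$, and $M$ obtains at most $m-1+(1-\sigma)\pi'_j$. All profiles produced in these two ways are distinct. Summing their losses gives the first claim.

Buyer $k+1$ raises the first best by at most $1$. She raises it only if her value is positive and $X_k<m$, which gives the second claim.
\end{proof}

\subsection{Step Three: Comparing the Loss with the Value of the Recruits}

Once $u\ge2m/n$, both sides of Lemma~\ref{lem:lossgain} are governed by the same binomial probability. It may be exponentially small, but it cancels.

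\begin{lemma}\label{lem:compare}
Suppose $c\ge1$ and $\frac{2m}{n}\le u\le\frac1{8c}$. Let $\eta=\frac1{4N}$ and $w\le\min\{u,\eta/u\}$. If $M_N\ge\opt_n$ on $D(u,\eta,w)$, then
\[
\beta f_B+\frac{uw}{\eta}(1-\sigma)f_S\le27cu.
\]
\end{lemma}
\begin{proof}
Let $p:=\Pr[X_n=m-1]>0$. Fact~\ref{fact:bin}(c) gives $\Pr[X_k<m]\le\Pr[X_n<m]\le2p$ for $k\ge n$. Also $\eta\le u/8$. So the right side of Lemma~\ref{lem:lossgain} is at most $\frac94cup$.

For the left side, Fact~\ref{fact:bin}(a) gives
\[
m\Pr[X_N=m]=Nu\Pr[X_{N-1}=m-1]\ge Nu(1-u)^{c-1}p\ge\tfrac78Nup.
\]
By Bernoulli's inequality, $(1-\frac\eta{1-u})^{N-m}\ge1-2N\eta=\frac12$ and $(1-w)^m\ge1-\frac{m}{4Nu}\ge\frac78$. Hence $mP\ge Nup/3$, and $mP\eta/u\ge p/12$. Substitute both estimates into Lemma~\ref{lem:lossgain} and divide by $p/12$.
\end{proof}

\subsection{Step Four: Bounding $\comp{PD}(n,m)$}

\begin{theorem}\label{thm:lower}
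For all $n$ and $m$, $\comp{PD}(n,m)\ge\frac1{324}\min\{\sqrt n,n/m\}$.
\end{theorem}
\begin{proof}
Let $\Lambda=\min\{\sqrt n,n/m\}$ and $u=2/\Lambda$. Let $c=\comp{PD}(n,m)$, which is at least $1$ by Corollary~\ref{cor:one}. If $u>\frac1{8c}$, then $c>\Lambda/16$ and we are done.

Otherwise take $\beta=\frac13$, $\sigma=\frac23$, $\eta=\frac1{4N}$, and $w=\eta/u$. We have $u\ge2m/n$, and $w\le u$ because $u^2\ge4/n\ge\eta$. Some feasible $M$ has $M_N\ge\opt_n$ on $D(u,\eta,w)$. Inequality~\eqref{eq:budget} gives $f_B+f_S\ge\frac12$, and Lemma~\ref{lem:compare} gives $\frac13(f_B+f_S)\le27cu$. Therefore $c\ge\frac1{162u}=\frac{\Lambda}{324}$.
\end{proof}

The proof invokes feasibility only at profiles in the support of the prior, so restricting the allowed reports to that support does not help.

\section{A Reduction to a Single Threshold via Quantiles}\label{sec:reduction}

Write $u(t):=1-F_B(t)$ and $w(t):=1-F_S(t)$. Give each agent an independent uniform \emph{quantile} $q\in(0,1)$. A buyer with quantile $q$ has value $b(q):=\inf\{t:u(t)\le q\}$, and a seller has cost $s(q):=\inf\{t:w(t)\le q\}$. Both functions are nonincreasing. We have $b(q)>t$ exactly when $q<u(t)$, and $s(q)\le t$ exactly when $q\ge w(t)$. For a dominated pair, $w(t)\le u(t)$ and $s(q)\le b(q)$.

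From now on $c\ge1$. For numbers $0\le w\le u\le1$, define:
\begin{itemize}
\item $X_k$, the number of the first $k$ buyers with quantile below $u$, and $X:=X_N$;
\item $Y$, the number of sellers with quantile at least $w$;
\item $q^*$, the smallest buyer quantile that is at least $u$, or $1$ if there is none;
\item $Z$, the number of sellers with quantile above $q^*$.
\end{itemize}
The \emph{gain} from recruiting and the \emph{loss} from trade reduction at $(u,w)$ are
\[
G(u,w):=\EE[\min\{X_N,Y\}-\min\{X_n,Y\}],\qquad L(u,w):=\Pr[Z<X\le Y].
\]

\begin{proposition}\label{prop:reduction}
$\btr_N\ge\opt_n$ holds for every dominated pair if and only if $L(u,w)\le G(u,w)$ for all $0\le w\le u\le1$.
\end{proposition}
\begin{proof}
Fix a dominated pair. For each threshold $t$, evaluate $X,Y,Z$ at $(u(t),w(t))$. The first best is
\[
\int\#\{i:s_{(i)}\le t<b_{(i)}\}\,dt=\int\min\{X,Y\}\,dt,
\]
so $\opt_N-\opt_n=\int G(u(t),w(t))\,dt$.

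Let $E_t$ be the event that BTR reduces a trade and $s_{(r)}\le t<b_{(r)}$. Then $\opt_N-\btr_N=\int\Pr[E_t]\,dt$. On $E_t$ we have $b_{(r+1)}<s_{(r)}\le t<b_{(r)}$, so $X=r\le Y$. If $r=N$, then $Z=0<X$. Otherwise each seller counted by $Z$ has cost at most $s(q^*)\le b(q^*)=b_{(r+1)}<s_{(r)}$, so again $Z<X$. Hence $\Pr[E_t]\le L(u(t),w(t))$, which proves the ``if'' direction.

Conversely, suppose $L(u,w)>G(u,w)$. For $\delta\in(0,1)$, consider the dominated pair given by
\[
b(q)=\begin{cases}1&q<u,\\ \delta(1-q)&q\ge u,\end{cases}
\qquad
s(q)=\begin{cases}1&q<w,\\ \delta(1-q)&q\ge w.\end{cases}
\]
Every $t\in[\delta,1)$ has $(u(t),w(t))=(u,w)$. Almost surely, $Z$ is the number of sellers with cost at most $b_{(X+1)}$. So $Z<X\le Y$ implies $b_{(X+1)}<s_{(X)}\le t<b_{(X)}$, which implies $r=X$ and $E_t$. The thresholds outside $[\delta,1)$ contribute at most $\delta m$ to the gain. Therefore
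\[
\btr_N-\opt_n\le(1-\delta)(G(u,w)-L(u,w))+\delta m,
\]
which is negative for small $\delta$.
\end{proof}

We measure both $G$ and $L$ against the gain from the last recruit,
\begin{equation}\label{eq:g}
g:=u\Pr[X_{N-1}<Y]=\frac1N\EE[X\one(X\le Y)].
\end{equation}
The equality holds by symmetry among the buyers. Adding the recruits one at a time gives
\begin{equation}\label{eq:G}
G=\sum_{k=n}^{N-1}u\Pr[X_k<Y]\ge cg.
\end{equation}

Finally, we can remove the parameter $w$ if we let the number of sellers vary. Write $G_y,L_y,g_y$ for the same quantities with $y$ sellers and $w=0$. All three vanish when $y=0$.

\begin{lemma}\label{lem:wzero}
$G(u,w)=\EE[G_Y]$ and $L(u,w)\le\EE[L_Y]$.
\end{lemma}
\begin{proof}
The first claim holds because $Y$ is independent of the buyers. For the second, condition on $Y=y\ge1$ and on the buyers. Only the $y$ sellers counted by $Y$ can be counted by $Z$, and each of them is counted independently with probability $\frac{1-q^*}{1-w}\ge1-q^*$. So $Z$ is stochastically at least as large as it is with $y$ sellers and $w=0$.
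\end{proof}

\begin{corollary}\label{cor:bilateral}
$\comp{BTR}(1,1)=2$.
\end{corollary}
\begin{proof}
Given $X=1$, the mean of $q^*$ is $u+\frac{1-u}N$. So $L_1=u(1-u)^{N-1}(1+(N-1)u)$, while $G_1=(1-u)-(1-u)^N$. For $N=2$ we get $L_1=(1+u)G_1$, so one recruit fails. For $N=3$ we get $G_1-L_1=u(1-u)(1-2u+2u^2)\ge0$, so two suffice by Lemma~\ref{lem:wzero}.
\end{proof}

\section{Main Result, Upper Bound: $\comp{BTR}(n,m)=O(1+\min\{\sqrt n,n/m\})$}\label{sec:upper}

Fix $0\le w\le u\le1$. List all $N+m$ agents in increasing order of quantile. The pattern of buyers and sellers in this list is uniformly random, and it is independent of the sorted quantiles. Let $A$ be the number of agents, of either kind, with quantile below $u$.

\subsection{Step One: When $A\le m$, One Recruit Covers the Loss}

\begin{lemma}\label{lem:small}
If $A\le m$, then $X\le Y$. Moreover, in this case $Z<X$ holds exactly when positions $A+1,\dots,m+1$ all hold sellers. Consequently,
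\[
\Pr[A\le m,\ Z<X]\le\frac1N\EE[X\one(A\le m)]\le g.
\]
\end{lemma}
\begin{proof}
Condition on $A=a\le m$. There are $m-a+X\ge X$ sellers after position $a$, and $Y$ counts all of them. $Z$ counts all of them except the run of consecutive sellers that starts at position $a+1$. So $Z<X$ exactly when this run has length at least $m-a+1$. That has probability
\[
\prod_{i=a}^{m}\frac{i}{N+i}=\frac a{N+m}\prod_{i=a+1}^m\frac{i}{N+i-1}\le\frac a{N+m}=\frac1N\EE[X\mid A=a].
\]
Average over $a$ and apply~\eqref{eq:g}.
\end{proof}

\subsection{Step Two: When $A>m$, Many Buyers Trade}

If $w=u$, then $A>m$ rules out $X\le Y$, so Step One already recovers the i.i.d.\ theorem of~\cite{BGG20}. In general the two events can occur together. We show that when they do, $X$ is large on average.

\begin{lemma}\label{lem:large}
For every $d\ge1$ for which the conditioning event has positive probability,
\[
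\EE[X\mid A=m+d,\ X\le Y]\ge\frac{mN}{N+m-1}.
\]
\end{lemma}
\begin{proof}
Given $A=m+d$, the probability of $X=x$ is proportional to $\binom Nx\binom mk$, where $k:=m+d-x$ is the number of sellers with quantile below $u$. Each of these sellers has quantile at least $w$ independently with probability $\theta:=1-w/u$. So $Y$ is distributed as $x-d+\Bin(k,\theta)$. The event $X\le Y$ requires $d\le x\le m$, and then has probability
\[
\Pr[\Bin(k,\theta)\ge d]=d\binom kd\int_0^\theta \tau^{d-1}(1-\tau)^{m-x}\,d\tau.
\]
We have $\binom mk\binom kd=\binom mx\binom xd$ and $d\binom Nx\binom xd=N\binom{N-1}{x-1}\binom{x-1}{d-1}$. The conditional law of $X$ on $\{1,\dots,m\}$ is therefore proportional to
\[
\binom{N-1}{x-1}\binom m{m-x}\,h(x),\qquad\text{where }h(x):=\binom{x-1}{d-1}\int_0^\theta \tau^{d-1}(1-\tau)^{m-x}\,d\tau.
\]
Without the factor $h$, the variable $X-1$ would be hypergeometric: it would count the buyers among $m-1$ draws from $N-1$ buyers and $m$ sellers. The mean of $X$ would then be
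\[
1+\frac{(m-1)(N-1)}{N+m-1}=\frac{mN}{N+m-1}.
\]
Since $h$ is nonnegative and nondecreasing, reweighting by $h$ cannot lower the mean.
\end{proof}

\begin{corollary}\label{cor:manysellers}
If $(c-1)(m-1)\ge n$, then $L\le G$.
\end{corollary}
\begin{proof}
Lemmas~\ref{lem:small} and~\ref{lem:large}, together with~\eqref{eq:g}, give
\[
L\le\frac1N\EE[X\one(A\le m)]+\frac{N+m-1}{mN}\EE[X\one(A>m,\ X\le Y)]\le\frac{N+m-1}m\,g.
\]
The hypothesis is equivalent to $cm\ge N+m-1$. Now apply~\eqref{eq:G}.
\end{proof}

\subsection{Step Three: With Few Sellers, Earlier Recruits Are Worth More}

In this step $w=0$ and $0<u<1$. Let $W\sim\Bin(m,u)$ be the number of sellers with quantile below $u$. Let $J$ be independent of $W$, with the law of $m-1-X_{N-1}$ conditioned on $X_{N-1}<m$. Define
\[
K:=N\,\EE\left[\frac{\one(W>J)}{m-J}\right].
\]

\begin{lemma}\label{lem:few}
Let $\xi:=\max\{0,\,u-\frac{m-1}n\}$. Then:
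\begin{enumerate}
\item[(a)] $K\le L_m/g_m\le K+1$;
\item[(b)] $\Pr[W>j]\le(m-j)u\Pr[W\ge j]$ for $0\le j<m$, and hence $K\le Nu\Pr[W\ge J]\le Nu$;
\item[(c)] $G_m/g_m\ge c+\binom c2\xi+\binom c3\xi^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Lemma~\ref{lem:small}, the event $A\le m$ contributes between $0$ and $g_m$ to $L_m$. If $A=X+W>m$, then $Z\le m-W<X$. By Fact~\ref{fact:bin}(a), the event $A>m$ therefore contributes
\[
\Pr[m-W<X\le m]=\sum_{x=1}^m\Pr[W>m-x]\,\frac{Nu}x\Pr[X_{N-1}=x-1]=Kg_m.
\]

(b) If $W>j$, then one of the first $m-j$ sellers has quantile below $u$, and so do at least $j$ of the other $m-1$ sellers. Take a union bound over that seller.

(c) For $k>n$, Fact~\ref{fact:bin}(b) and monotonicity give
\[
\frac{\Pr[X_{k-1}<m]}{\Pr[X_k<m]}\ge\max\left\{1,\ \frac{1-(m-1)/n}{1-u}\right\}\ge1+\xi.
\]
By~\eqref{eq:G}, $G_m/g_m\ge\sum_{i=0}^{c-1}(1+\xi)^i$. Expanding this sum in powers of $\xi$ gives the claim.
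\end{proof}

\subsection{Step Four: Bounding $\comp{BTR}(n,m)$}

\begin{theorem}\label{thm:upper}
For all $n$ and $m$, $\comp{BTR}(n,m)\le\min\{2+\lceil\sqrt{2n}\rceil,\ 1+\lceil n/(m-1)\rceil\}$, where the second term is $\infty$ if $m=1$.
\end{theorem}
\begin{proof}
The second bound follows from Proposition~\ref{prop:reduction} and Corollary~\ref{cor:manysellers}.

For the first, let $e=\lceil\sqrt{2n}\rceil\ge2$ and $c=e+2$. Then $c(c-3)=e^2+e-2\ge2n$, which means $\binom c2\ge N$. By Proposition~\ref{prop:reduction} and Lemma~\ref{lem:wzero}, it suffices to prove $L_y\le G_y$ for every $y\ge1$. Both sides are continuous in $u$, so we may assume $0<u<1$.

If $(c-1)(y-1)\ge n$, apply Corollary~\ref{cor:manysellers} with $y$ sellers. Otherwise $N\frac{y-1}n<\frac N{c-1}\le\frac c2\le c-1$. Lemma~\ref{lem:few}, with $y$ sellers, then gives
\[
\frac{L_y}{g_y}\le1+Nu\le1+N\frac{y-1}n+N\xi\le c+\binom c2\xi\le\frac{G_y}{g_y}.\qedhere
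\]
\end{proof}

This bound is at most $2\min\{\sqrt n,n/m\}+3$. Together with Corollary~\ref{cor:one} and Theorem~\ref{thm:lower}, it shows that $\comp{PD}$, $\comp{PI}$, and $\comp{BTR}$ are all $\Theta(1+\min\{\sqrt n,n/m\})$. This proves the main result.

\section{Leading Constants}\label{sec:sharp}

Proposition~\ref{prop:reduction} is an equivalence, and Lemma~\ref{lem:few}(a) determines the loss to within the gain from one recruit. This is precise enough to give the leading constant. The calculations are in Appendix~\ref{sec:proofs}.

For $\alpha>0$, let $\psi_\alpha(z):=(1-e^{-\alpha z})/\alpha$, and let $\psi_0(z):=z$. Define
\[
\Gamma(\alpha):=\sup_{z>0}\frac{\ln(1+z\,\psi_\alpha(z))}{z}.
\]
Then $0<\Gamma(\alpha)\le\Gamma(0)=\kappa$.

\begin{theorem}\label{thm:sharp}
Let $n\to\infty$, with $m$ depending on $n$.
\begin{enumerate}
\item[(a)] If $m/\sqrt n\to\alpha<\infty$, then $\comp{BTR}(n,m)=(\Gamma(\alpha)+o(1))\sqrt n$.
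\item[(b)] If $m/\sqrt n\to\infty$ and $n/m\to\infty$, then $\comp{BTR}(n,m)=(1+o(1))\,n/m$.
\end{enumerate}
\end{theorem}

A prior-independent mechanism has the same failure rates $f_B$ and $f_S$ in every market. We can therefore use one market to force $f_B$ close to $0$, and a second market to charge for $f_S$. With few sellers, this recovers the full loss of BTR.

\begin{theorem}\label{thm:sharpPI}
If $n\to\infty$ and $m=o(\sqrt n)$, then $\comp{PI}(n,m)=(\kappa+o(1))\sqrt n$.
\end{theorem}

\section{Bayesian Mechanisms: $m+2$ Recruits Suffice}\label{sec:bayes}

Lemma~\ref{lem:rent} applies budget balance at profiles that may be very unlikely. In the Bayesian setting of~\cite{MS83}, a deficit at those profiles can be covered by a surplus at others. Call a mechanism \emph{Bayesian feasible} if truthful reporting is a Bayes--Nash equilibrium, interim utilities are nonnegative, and the expected budget surplus is nonnegative.

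\begin{theorem}\label{thm:bayes}
For every dominated pair, some Bayesian feasible mechanism $M$ has $M_{n+m+2}\ge\opt_n$.
\end{theorem}

We randomize between VCG, which is efficient but runs a deficit, and a version of trade reduction that ranks agents by quantile and runs a surplus.

\begin{definition}[Quantile Trade Reduction]
The mechanism $Q$ proceeds as follows.
\begin{enumerate}
\item An agent with distribution $F$ who reports $v$ receives a uniformly random quantile in $[1-F(v),\,1-F(v^-)]$. Agents are listed in increasing order of quantile.
\item Let $R\ge1$ be the number of buyers in the first $m+1$ positions. The $R-1$ sellers outside these positions sell to the first $R-1$ buyers.
\item Let $V$ be the quantile in position $m+1$, and let $V'\le V$ be the quantile of the $R$-th buyer. Each trading buyer pays $b(V')$, and each trading seller receives $s(V)$.
\end{enumerate}
\end{definition}

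Write $\Delta:=\opt_N-\opt_{N-1}=\int g(u(t),w(t))\,dt$. Let $\Pi$ be the expected budget surplus of $Q$.

\begin{lemma}\label{lem:Q}
$Q$ is Bayesian feasible, and $\opt_N-Q_N\le\Delta+\frac{m+1}{N-1}\Pi$.
\end{lemma}
\begin{proof}
Under truthful reports the quantiles are independent and uniform, and they generate the values as in Section~\ref{sec:reduction}. In particular, if all other agents are truthful, ties have probability zero.

A seller trades exactly when her quantile exceeds the $(m+1)$-th smallest quantile of the other agents. A buyer trades exactly when her quantile is below that of the last buyer among the first $m$ other agents; if there is no such buyer, she cannot trade. In both cases the cutoff $q'$ does not depend on her report, and her price is $s(q')$ or $b(q')$ respectively. If a truthful agent's quantile is below $q'$, her value or cost is at least this price. If it is above $q'$, her value or cost is at most this price. So a truthful report makes an optimal choice at a price she cannot influence. This gives truthfulness and individual rationality.

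The variable $R$ is independent of $V$, and $\EE[R]=\frac{(m+1)N}{N+m}$. Hence
\[
\EE[R-1]=\frac{m(N-1)}{N+m},\qquad\EE[m-R+1]=\frac{m(m+1)}{N+m}.
\]
Let $H:=\EE[b(V)-s(V)]=\int\Pr[w(t)\le V<u(t)]\,dt$. Since $b(V')\ge b(V)$, we have $\Pi\ge\frac{m(N-1)}{N+m}H\ge0$.

Every trading buyer has value at least $b(V)$, and every trading seller has cost at most $s(V)\le b(V)$. So the gains from trade of $Q$ are $\int\min\{X,Y,R-1\}\,dt$. Consider the shortfall from $\min\{X,Y\}$ at a threshold $t$.
\begin{itemize}
\item If $V<w(t)$, then $Y\le R-1$ and there is no shortfall.
\item If $V\ge u(t)$, then $A\le m$ and $X\le R$. The shortfall is at most $1$, and it occurs only if positions $A+1,\dots,m+1$ all hold sellers. By Lemma~\ref{lem:small}, this case contributes at most $g$ in expectation.
\item If $w(t)\le V<u(t)$, the shortfall is at most $m-R+1$.
\end{itemize}
Integrating over $t$ gives $\opt_N-Q_N\le\Delta+\frac{m(m+1)}{N+m}H\le\Delta+\frac{m+1}{N-1}\Pi$.
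\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bayes}]
Let $c=m+2$. VCG is truthful, individually rational, and efficient. It pays each trading seller at most $b_{(r)}$, so its deficit is at most the total utility of the buyers. Each buyer's utility is her marginal contribution to the first best, whose mean is $\Delta$. The expected deficit of VCG is therefore at most $N\Delta$.

Choose $\lambda\in[0,1]$ with $\lambda\Pi=(1-\lambda)N\Delta$. Run $Q$ with probability $\lambda$, and run VCG otherwise. This mechanism $M$ is Bayesian feasible. By Lemma~\ref{lem:Q}, and because $N-1\ge m+1$,
\[
\opt_N-M_N\le\lambda\Delta+(1-\lambda)\frac{(m+1)N}{N-1}\Delta\le(m+2)\Delta.
\]
By~\eqref{eq:G}, $\opt_N-\opt_n\ge(m+2)\Delta$.
\end{proof}

\section{Conclusion}

Under stochastic dominance, a double auction needs $\Theta(1+\min\{\sqrt n,n/m\})$ additional buyers before a feasible mechanism can match the original first best. BTR attains this rate, and neither randomization nor knowledge of the prior improves it by more than a constant factor. As in~\cite{DRWX24}, the lower bound comes from markets in which the simple mechanism is already extremely close to optimal. It is therefore a statement about matching the benchmark exactly, and does not apply to $(1-\varepsilon)$-approximation. We leave two questions open.

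\begin{itemize}
\item What is the right rate for Bayesian mechanisms? Theorems~\ref{thm:upper} and~\ref{thm:bayes} give $O(1+\min\{m,n/m\})$, and we have no matching lower bound.
\item Does BTR have the best leading constant among prior-independent mechanisms when $m=\Omega(\sqrt n)$? Our proof of Theorem~\ref{thm:sharpPI} does not reach this range.
\end{itemize}

\appendix
\section{Deferred Proofs}\label{sec:proofs}

\subsection{Limits of the Gain and the Loss}

We use $W$, $J$, and $K$ from Lemma~\ref{lem:few}. Suppose that $m/(nu)$ is bounded above by a constant less than $1$. Fact~\ref{fact:bin}(c) then gives $\EE[X_k\mid X_k<m]=m-O(1)$, uniformly in $k\ge n$. By Fact~\ref{fact:bin}(b),
\begin{equation}\label{eq:step}
\frac{\Pr[X_{k-1}<m]}{\Pr[X_k<m]}=\frac{1-(m-O(1))/k}{1-u}.
\end{equation}

\begin{lemma}\label{lem:limit}
Let $n\to\infty$ with $m,c\ge1$ and $0<u<1$. Suppose that $m/\sqrt n\to\alpha$, $c/\sqrt n\to\gamma$, and $u\sqrt n\to\nu$, where all three limits are finite.
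\begin{enumerate}
\item[(a)] If $\nu\le\alpha$, then $L_m/(g_m\sqrt n)\to0$.
\item[(b)] If $z:=\nu-\alpha>0$, then $L_m/(g_m\sqrt n)\to\psi_\alpha(z)$ and $G_m/(g_m\sqrt n)\to(e^{\gamma z}-1)/z$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:few}(a), we may replace $L_m/g_m$ by $K$. The variable $W$ converges in law to a Poisson variable $W_\infty$ of mean $\alpha\nu$. If $\alpha,\nu>0$, then for each fixed $j$, writing $x=m-1-j$,
\begin{equation}\label{eq:J}
\frac{\Pr[J=j+1]}{\Pr[J=j]}=\frac{x(1-u)}{(N-x)u}\to\frac\alpha\nu.
\end{equation}

(a) If $\nu=0$, then $K\le Nu=o(\sqrt n)$. If $0<\nu\le\alpha$, the limit in~\eqref{eq:J} is at least $1$ for every fixed $j$. This forces $\Pr[J=j]\to0$ for every fixed $j$, so $\Pr[W\ge J]\to0$. Lemma~\ref{lem:few}(b) again gives $K=o(\sqrt n)$.

(b) Here $m/(nu)\to\alpha/\nu<1$. The ratio in~\eqref{eq:step} is $1+(z+o(1))/\sqrt n$, uniformly for $n<k<N$. Summing in~\eqref{eq:G} gives the limit for $G_m$.

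If $\alpha=0$, then $\Pr[J=0]\to1$ by Fact~\ref{fact:bin}(c), and $\Pr[W>0]=(1-o(1))mu$. So $(1-o(1))Nu\le K\le Nu$, and $K/\sqrt n\to z=\psi_0(z)$.

If $\alpha>0$, then~\eqref{eq:J} and Fact~\ref{fact:bin}(c) show that $J$ converges in law to a geometric variable $J_\infty$ with $\Pr[J_\infty\ge j]=(\alpha/\nu)^j$. Write $K=\frac Nm\EE[\phi(J)]$, where $\phi(j):=\frac m{m-j}\Pr[W>j]$. By Lemma~\ref{lem:few}(b), $\phi\le mu=O(1)$. Also $\phi(j)\to\Pr[W_\infty>j]$ for each fixed $j$. Hence, with $J_\infty$ independent of $W_\infty$,
\[
\frac K{\sqrt n}\to\frac{\Pr[W_\infty>J_\infty]}\alpha=\frac{1-\EE[(\alpha/\nu)^{W_\infty}]}\alpha=\frac{1-e^{-\alpha z}}\alpha.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

\paragraph{Part (a), lower bound.}
Let $c=\comp{BTR}(n,m)\ge1$, and suppose that $c/\sqrt n\to\gamma<\Gamma(\alpha)$ along a subsequence. By the definition of $\Gamma$, some $z>0$ has $(e^{\gamma z}-1)/z<\psi_\alpha(z)$. Take $u=(\alpha+z)/\sqrt n$ and $w=0$. Lemma~\ref{lem:limit}(b) gives $L>G$ for large $n$, which contradicts Proposition~\ref{prop:reduction}.

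\paragraph{Part (a), upper bound.}
Fix $\gamma>\Gamma(\alpha)$ and let $c=\lceil\gamma\sqrt n\rceil$. Suppose that for infinitely many $n$ there is a pair $(u,w)$ with $L(u,w)>G(u,w)$. Then $u>0$. Pass to a subsequence along which $u\sqrt n\to\nu\in[0,\infty]$.

Suppose first that $\nu=\infty$. Then $\binom c3(u-m/n)^2=\Theta(n^{3/2}u^2)$, which eventually exceeds $1+Nu$. Lemma~\ref{lem:few} gives $L_y\le G_y$ for all $y\le m$ (by continuity if $u=1$). By Lemma~\ref{lem:wzero}, $L\le G$, a contradiction.

Now suppose $\nu<\infty$, and let $y_0:=\max\{1,\lceil m-n^{1/4}\rceil\}$. Every sequence of integers $y\in[y_0,m]$ has $y/\sqrt n\to\alpha$, so Lemma~\ref{lem:limit} applies with $y$ sellers, uniformly over this range. If $\nu\le\alpha$, combine part (a) of that lemma with $G_y\ge cg_y$. If $\nu>\alpha$, combine part (b) with $\gamma>\Gamma(\alpha)$. In both cases there is a constant $\zeta>0$ such that, for large $n$,
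\[
G_y-L_y\ge\zeta\sqrt n\,g_y\ge\zeta\sqrt n\,g_{y_0}\qquad\text{for }y_0\le y\le m.
\]
Here we used that $g_y$ is nondecreasing in $y$. For $y<y_0$, Lemma~\ref{lem:few} gives $G_y-L_y\ge-Nu\,g_y\ge-Nu\,g_{y_0}$. Moreover, by Markov's inequality,
\[
\Pr[Y<y_0]\le\Pr[Y=0]+\Pr[m-Y>n^{1/4}]\le u+\frac{mu}{n^{1/4}}\to0.
\]
Since $Nu=O(\sqrt n)$, Lemma~\ref{lem:wzero} gives $G-L\ge(\zeta-o(1))\sqrt n\,g_{y_0}>0$. This is again a contradiction.

\paragraph{Part (b).}
Let $c=\comp{BTR}(n,m)$. Theorem~\ref{thm:upper} gives $c\le(1+o(1))n/m$, and in particular $N=(1+o(1))n$.

For the lower bound, fix $\varepsilon>0$ and take $u=(1+\varepsilon)m/n$ and $w=0$. Then $\EE[J]=O(1)$ by Fact~\ref{fact:bin}(c). Since $mu\to\infty$, we have $W\to\infty$ in probability. Hence
\[
L_m/g_m\ge K\ge\frac Nm\Pr[W>J]\ge(1-o(1))\frac nm.
\]
The ratio in~\eqref{eq:step} is $1+(\varepsilon+o(1))m/n$, uniformly for $n<k<N$. So~\eqref{eq:G} gives $G_m/g_m\le c\,e^{\varepsilon+o(1)}$. Proposition~\ref{prop:reduction} requires $L_m\le G_m$, and therefore $c\ge(e^{-\varepsilon}-o(1))n/m$. Let $\varepsilon\to0$.\qed

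\subsection{Proof of Theorem~\ref{thm:sharpPI}}

The upper bound is Theorem~\ref{thm:sharp}(a) with $\alpha=0$. For the lower bound, let $c=\comp{PI}(n,m)$, so that $1\le c=O(\sqrt n)$. Let $M$ be a feasible mechanism with $M_N\ge\opt_n$ for every dominated pair. Fix $\varepsilon\in(0,1)$, and set $\beta=\varepsilon^2$ and $\sigma=\varepsilon$.

First apply Lemma~\ref{lem:compare} with $u=2m/n$ and $w=0$. Its hypotheses hold for large $n$, because $cu\to0$. It gives $f_B=o(1)$. By~\eqref{eq:budget}, $\sigma(1-f_S)\le\beta+f_B$, so $f_S\ge1-\varepsilon-o(1)$.

Next fix $z>0$, and apply Lemma~\ref{lem:lossgain} to $D(u,0,u)$ with $u=z/\sqrt n$. Let $p':=\Pr[X_{N-1}=m-1]$. By Fact~\ref{fact:bin}(a), $mP=Nu\,p'(1-u)^m$, and $mu\to0$. So the left side of the lemma is at least $((1-\varepsilon)^2z^2-o(1))\,p'$.

For the right side, note that $\Pr[X_{N-1-i}<m]\le(1-u)^{-i}\Pr[X_{N-1}<m]$. Fact~\ref{fact:bin}(c) gives $\Pr[X_{N-1}<m]=(1+o(1))p'$. Summing over $0\le i<c$, the right side is at most $(1+o(1))((1-u)^{-c}-1)\,p'$.

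Comparing the two sides gives $(1-u)^{-c}\ge1+(1-\varepsilon)^2z^2-o(1)$. Therefore
\[
\liminf_{n\to\infty}\frac c{\sqrt n}\ge\frac{\ln(1+(1-\varepsilon)^2z^2)}z.
\]
Let $\varepsilon\to0$ and maximize over $z$.\qed

\end{document}
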